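\documentclass[11pt]{article}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\Input}{\item[\textbf{Input:}]}
\newcommand{\Output}{\item[\textbf{Output:}]}
\newcommand{\gp}{\textnormal{\textsc{GrowPrune}}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\unduniv}{\mathcal{U}}
\newcommand{\diruniv}{\mathcal{D}}
\newcommand{\close}[1]{\langle #1 \rangle}
\newcommand{\minug}[1]{\textup{Min-$#1$-UCC}}
\newcommand{\mindg}[1]{\textup{Min-$#1$-DCC}}
\newcommand{\bemph}[1]{\textbf{\boldmath #1}}
\newcommand{\apx}{{\operatorname{apx}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Minimum-weight Cycle Covers and\\ a Simple Proof of Their Approximability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A cycle cover splits the vertices of a graph into disjoint cycles. It is an
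  $L$-cycle cover if only lengths from the set $L \subseteq \nat$ occur.

  Manthey proved that, for every $L$, minimum-weight $L$-cycle covers of
  undirected metric graphs can be approximated within the constant factor
  $4(p_L+4)$ in time $O(n^2 \log n)$. Here $p_L$ is the Frobenius number of $L$
  after division by its greatest common divisor. His algorithm calls the
  constrained forest algorithm of Goemans and Williamson and then repairs the
  result in phases.

  We give a short proof from first principles. A single loop grows a forest, one
  pass prunes it, and the analysis comes down to counting the leaves of a tree.
  We obtain the ratio $2(p_L+4)$ in time $O(n^2)$. For directed graphs, the
  ratio $n(p_L+4)$ follows.
\end{abstract}

\begin{quote} \small
  \textbf{ACM Computing Classification:}
  F.2.2 [Nonnumerical Algorithms and Problems];
  G.2.2 [Graph Theory].
\end{quote}

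\section{Introduction}
\label{sec:intro}

A cycle cover of a graph is a collection of vertex-disjoint cycles that together
visit all vertices. The lightest cycle cover can be found in polynomial time,
and many approximation algorithms for traveling salesman problems begin by
finding it. Such algorithms often benefit if certain cycles, for instance short
ones, are absent. This leads to \emph{$L$-cycle covers}, in which all cycle
lengths must be taken from a prescribed set $L$.

For almost every $L$, finding a lightest $L$-cycle cover is
$\mathsf{NP}$-hard~\cite{HellEA,MantheyRestricted}. Manthey~\cite{MantheyMin}
showed that in undirected metric graphs a constant approximation ratio can
nevertheless be achieved, whatever the set $L$ is. Our purpose is to give a
simpler proof of this theorem.

\subsection{Preliminaries}
\label{ssec:prelim}

Throughout, $G=(V,E)$ is a complete graph on $n$ vertices with non-negative
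weights $w: E \to \nat$ that obey the triangle inequality. We regard forests and
cycle covers as sets of edges and write $w(F) = \sum_{e \in F} w(e)$. Additions
and comparisons of weights take unit time.

Let $\unduniv = \{3,4,\ldots\}$ and $\diruniv = \{2,3,\ldots\}$. For a non-empty
set $L \subseteq \unduniv$, the problem \bemph{\minug L} asks for a lightest
$L$-cycle cover of an undirected graph $G$. For a non-empty set
$L \subseteq \diruniv$, the problem \bemph{\mindg L} asks the same for a
directed graph. The set $L$ is fixed and need not be decidable.

We write $\close L$ for the set of all sums of one or more elements of $L$, with
repetitions allowed. Thus, $G$ has an $L$-cycle cover precisely if
$n \in \close L$, and each $L$-cycle cover is also an $\close L$-cycle cover.
Let $g_L = \gcd(L)$, and let $p_L \geq 0$ be the least integer such that
$\close L$ contains every multiple of $g_L$ that exceeds $p_L g_L$. Such an
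integer exists. Modulo $\mu = \min(L)$, the elements of $\close L$ form a finite
set closed under addition, hence a group, namely the one generated by $g_L$.
Moreover, $\close L$ is closed under adding $\mu$.

\subsection{Previous Results}
\label{ssec:previous}

\paragraph{Undirected Cycle Covers.}

Goemans and Williamson~\cite{GW95} achieved the ratio $4$ for $L = \{k\}$ and for
$L = \{k,k+1,\ldots\}$. The main theorem of Manthey~\cite[Thm.~2.5]{MantheyMin}
gives, for every $L$, an algorithm for \minug L with ratio $4(p_L+4)$ and
running-time $O(n^2 \log n)$. He also showed that some sets $L$ admit no ratio
of $2-\varepsilon$.

His algorithm looks for a light forest whose component sizes lie in $\close L$.
The primal-dual theorem of Goemans and Williamson does not cover this
requirement, since it needs the condition on a vertex set to be invariant under
complementation. He therefore proceeds in two stages. The first invokes that
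theorem to make all sizes divisible by $g_L$. The second merges components in
phases, and both the cost of a phase and the number of phases have to be
bounded.

Requirements that lack this symmetry have recently been studied in general by
Nutov and Vaknin~\cite{NutovVaknin} and by Zhao and Xiao~\cite{ZhaoXiao}. Both
papers reduce them to a local problem with a single unsatisfied component. The
former loses a logarithmic factor. The latter loses only a constant, using
Steiner forests, Gomory--Hu trees, and the ellipsoid method (see
Section~\ref{sec:concl}).

\paragraph{Directed Cycle Covers.}

By a reduction to the undirected case, Manthey~\cite[Thm.~3.2]{MantheyMin}
obtained the ratio $2n(p_L+4)$ for \mindg L. He proved that the ratio $o(n)$ is
impossible for some $L$.

\subsection{New Results}
\label{ssec:new}

We prove that \minug L can be approximated within $2(p_L+4)$ in time $O(n^2)$
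for every $L$ (Section~\ref{sec:undirected}). This implies the guarantee of
Manthey's theorem, by a different algorithm. The proof quotes no other result.
It needs no linear program, no separate treatment of divisibility, and no repair
phases, and ties may be broken arbitrarily. The directed bound follows
(Section~\ref{sec:directed}).

The general method is well known. Growing a forest, pruning it in reverse order,
and bounding degrees in a contracted forest is the scheme of Goemans and
Williamson~\cite{GW95,GW97}. We present it by subtracting weights, as in
Bar-Yehuda's local ratio treatment of Steiner forests~\cite{BarYehuda}. The
passage from trees to cycles is the one used in~\cite{GW95,MantheyMin}.

What we add is the observation that symmetry is not needed here. In the usual
analysis, symmetry ensures that no satisfied component is a leaf of the
contracted forest. In our setting such leaves occur, but each tree has at most
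$p_L/2+1$ of them (Lemma~\ref{lem:upper}). We also subtract the same amount from
an edge whether one or both of its ends are unsatisfied. This keeps all numbers
integral and gives quadratic time with a plain table. (For the original scheme,
quadratic time was achieved by Gabow and Pettie~\cite{GabowPettie} with a
special data structure.)

\section{\boldmath Approximability of \minug L}
\label{sec:undirected}

Fix $L$, and abbreviate $g = g_L$ and $p = p_L$. As in~\cite{MantheyMin}, the
algorithm knows only a finite part of $L$. For each residue class modulo
$\mu = \min(L)$ that meets $L$, put the smallest element of $L$ in this class
into $L'$. Every element of $L$ arises from an element of $L'$ by repeatedly
adding $\mu \in L'$, so $\close{L'} = \close L$. In time $O(n)$, dynamic
programming tabulates which $m \leq n$ belong to $\close L$ and how to write
them as sums over $L'$.

\subsection{Legal Sets and Feasible Forests}
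\label{ssec:counting}

A non-empty set $S \subseteq V$ is \bemph{legal} if $|S| \in \close L$ and
\bemph{illegal} otherwise. An edge \bemph{leaves} $S$ if exactly one of its
endpoints lies in $S$. By the components of $F \subseteq E$ we mean the vertex
sets of the connected components of $(V,F)$, including isolated vertices. We
call $F$ \bemph{feasible} if all its components are legal. Disjoint unions of
legal sets are legal. Hence, every superset of a feasible set is feasible.

Let $a(F)$ be the number of illegal components of $F$, and let $D(F)$ be the set
of all edges of $G$ that leave an illegal component of $F$. The following two
lemmas say that a cycle cover has many edges in $D(F)$, while a minimal feasible
extension of $F$ has few.

\begin{lemma}
\label{lem:lower}
  For every $F \subseteq E$ and every $\close L$-cycle cover $C$, we have
  $|C \cap D(F)| \geq a(F)$.
\end{lemma}

\begin{proof}
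  An illegal component is not a union of cycles of $C$. So some cycle of $C$ has
  vertices both inside and outside it, and at least two edges of this cycle
  leave it. Each edge leaves at most two components.
\end{proof}

\begin{lemma}
\label{lem:upper}
  Let $A \subseteq B$ be forests such that $B$ is feasible, but
  $B \setminus \{e\}$ is infeasible for every $e \in B \setminus A$. Then
  $|B \cap D(A)| \leq (2 + p/2) \cdot a(A)$.
\end{lemma}

\begin{proof}
  Contract each component of $A$ to a node. The edges of $B \setminus A$ form a
  forest on these nodes, and $|B \cap D(A)|$ is at most the total degree of the
  illegal nodes. It suffices to consider one tree $T$ of this forest that has
  $a \geq 1$ illegal nodes and to bound their total degree by $(2+p/2)a$.

  Let $t$ be the number of legal leaves of $T$. We claim that $t \leq p/2+1$.
  Suppose that $X$ is a legal leaf, let $e$ be its edge, and let $R \subseteq V$
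  be the union of all other nodes of $T$. Deleting $e$ from $B$ splits the legal
  component $X \cup R$ into $X$ and $R$. Since $X$ is legal and
  $B \setminus \{e\}$ is infeasible, $R$ is illegal. But
  $|R| = |X \cup R| - |X|$ is a multiple of $g$. Therefore, $|R| \leq pg$ and
  $g \notin L$. The latter implies that every legal set has at least $2g$
  vertices. As $R$ contains the other $t-1$ legal leaves, we get
  $2g(t-1) \leq pg$, which is the claim.

  If $T$ has $b$ legal nodes, then all its degrees add up to $2(a+b)-2$. The
  legal nodes contribute at least $2b-t$. For the illegal nodes, there remains
  at most $2a-2+t \leq 2a + p/2 \leq (2+p/2)a$.
\end{proof}

\subsection{\boldmath An Approximation Algorithm for \minug L}
\label{ssec:algorithm}

\gp\ (Algorithm~\ref{algo:gp}) keeps a forest $F$ and a residual weight $r(e)$
for each edge. In every round, it buys the edge of $D(F)$ of least residual
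weight and deducts this amount from all edges of $D(F)$. When $F$ has become
feasible, it discards superfluous edges, the most recent ones first.

\begin{algorithm}[t]
\begin{algorithmic}[1]
\Input undirected complete graph $G=(V,E)$ on $n$ vertices; metric weights $w$
\Output an $L$-cycle cover $C^\apx$ of $G$, or $\bot$ if there is none
\If{$n \notin \close L$}
   \State return $\bot$
\EndIf
\State $F \gets \emptyset$; $r \gets w$
\While{$F$ is infeasible}
   \State choose $e \in D(F)$ with minimum $r(e)$; $\varepsilon \gets r(e)$
          \label{line:choose}
   \State decrease $r$ by $\varepsilon$ on all edges of $D(F)$
          \label{line:subtract}
   \State add $e$ to $F$ \label{line:add}
\EndWhile
\ForAll{$e \in F$, in reverse order of insertion}
   \State if $F \setminus \{e\}$ is feasible, then remove $e$ from $F$
          \label{line:prune}
\EndFor
\ForAll{trees of $F$}
   \State form the path that visits the vertices of the tree in preorder
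   \State cut it into subpaths whose numbers of vertices lie in $L'$
   \State close each subpath to a cycle, and put this cycle into $C^\apx$
\EndFor
\State return $C^\apx$
\end{algorithmic}
\caption{\gp.}
\label{algo:gp}
\end{algorithm}

Assume $n \in \close L$. Then $V$ is legal, so $D(F) \neq \emptyset$ as long as
$F$ is infeasible. Each round joins two components. Thus, $F$ stays a forest and
is feasible after fewer than $n$ rounds. Let $\tilde F$ be the feasible forest
that remains after pruning.

\begin{lemma}
\label{lem:forest}
  For every $\close L$-cycle cover $C$, we have
  $w(\tilde F) \leq (2+p/2) \cdot w(C)$.
\end{lemma}

\begin{proof}
  Let $F_i$ be the forest at the start of round $i$, and let
  $\varepsilon_i \geq 0$ be the amount deducted in this round. Residual weights
  never become negative, and they reach zero on every edge that is bought.
  Hence,
  \[
    w(\tilde F) = \sum_i \varepsilon_i \cdot |\tilde F \cap D(F_i)|
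    \qquad \text{and} \qquad
    w(C) \geq \sum_i \varepsilon_i \cdot |C \cap D(F_i)| .
  \]
  We compare these sums term by term. Let $A = F_i$ and $B = F_i \cup \tilde F$,
  which is a feasible forest. An edge $e \in B \setminus A$ was inserted after
  all edges of $A$, so line~\ref{line:prune} examined it before all of them. At
  that moment, $F$ contained $B$. Since $e$ was kept, $F \setminus \{e\}$ was
  infeasible, and so is its subset $B \setminus \{e\}$. Now
  Lemmas~\ref{lem:upper} and~\ref{lem:lower} give
  \[
    |\tilde F \cap D(F_i)| \leq (2+p/2) \cdot a(F_i)
                           \leq (2+p/2) \cdot |C \cap D(F_i)| . \qedhere
  \]
\end{proof}

\begin{theorem}
\label{thm:undirected}
  For every non-empty $L \subseteq \unduniv$, \gp\ approximates \minug L within
  a factor of $2(p_L+4)$ and runs in time $O(n^2)$.
\end{theorem}

\begin{proof}
  The size of each tree of $\tilde F$ lies in $\close{L'}$, so the paths can be
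  cut as required, and $C^\apx$ is an $L$-cycle cover. The preorder path of a
  tree is a shortcut of the walk that uses each tree edge twice, so it weighs at
  most twice as much as the tree. An edge that closes a subpath weighs no more
  than this subpath. With Lemma~\ref{lem:forest}, we obtain
  $w(C^\apx) \leq 4 \cdot w(\tilde F) \leq 2(p+4) \cdot w(C)$ for every
  $\close L$-cycle cover $C$, and in particular for an optimal $L$-cycle cover.

  Each test in line~\ref{line:prune} takes time $O(n)$, and so does the
  construction of the cycles. It remains to perform a round in time $O(n)$. Let
  $\tau$ be the sum of the values of $\varepsilon$ so far. We represent $r(e)$
  by a key, which is $r(e)+\tau$ if $e \in D(F)$ and $r(e)$ otherwise. Then
  line~\ref{line:subtract} only increases $\tau$ and changes no key. All edges
  between the same two components undergo the same deductions. So we keep a
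  table that holds, for each pair of components, just one connecting edge of
  least key. In addition, each illegal component remembers a leaving edge of
  least key, along with this key. This information stays correct until the
  component is merged, because all edges that leave it stay in $D(F)$.
  Line~\ref{line:choose} scans the at most $n$ remembered edges.
  Line~\ref{line:add} computes the table entries of the new component from those
  of its two parts, shifting keys by $\tau$ where necessary, and finds their
  minimum. Both steps take time $O(n)$.
\end{proof}

\section{\boldmath Approximability of \mindg L}
\label{sec:directed}

Section~\ref{sec:undirected} remains valid for $L \subseteq \diruniv$ if we
regard an edge taken twice as an undirected cycle of length two and count edges
of cycle covers with multiplicity. We can thus apply Manthey's
reduction~\cite[Sect.~3.1]{MantheyMin}, which we include for completeness.

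\begin{theorem}
\label{thm:directed}
  For every non-empty $L \subseteq \diruniv$, \mindg L can be approximated
  within a factor of $n(p_L+4)$ in time $O(n^2)$.
\end{theorem}

\begin{proof}
  Run \gp\ with the metric weights $w_U(\{u,v\}) = w(u,v)+w(v,u)$, and give each
  cycle the lighter of its two orientations. Let $C^\ast$ be an optimal directed
  $L$-cycle cover. If $(u,v)$ lies on the cycle $c$ of $C^\ast$, then
  $w_U(\{u,v\}) \leq w(c)$ by the triangle inequality. Ignoring directions thus
  turns $C^\ast$ into a cover of $w_U$-weight at most $n \cdot w(C^\ast)$, and
  \gp\ finds one of $w_U$-weight at most $2(p_L+4) \cdot n \cdot w(C^\ast)$. The
  weights of the two orientations of a cycle add up to its $w_U$-weight, so
  choosing the lighter one saves a factor of two.
\end{proof}

\section{Concluding Remarks}
\label{sec:concl}

Our ratio still depends on $L$, and the dependence enters only through the legal
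leaves in Lemma~\ref{lem:upper}. Manthey~\cite{MantheyMin} conjectured that it
can be avoided. With heavier tools and more time, this is possible. Zhao and
Xiao~\cite[Thm.~1]{ZhaoXiao} approximate the lightest feasible forest within
$(1+\varepsilon)(\sqrt 2+\sqrt\alpha)^2$, given an $\alpha$-approximation for
the following problem: join one illegal class of vertices to some of the given
legal classes by a lightest tree such that their union is legal. In our setting,
such a tree never needs more than $p_L$ legal classes, so enumeration achieves
$\alpha = 1$. Converting the forest into cycles yields a ratio below $24$, but
the exponent of the running-time then grows with $p_L$.

It would be interesting to know whether a ratio independent of $L$ can be
achieved in nearly quadratic time, and whether it has an equally elementary
proof.

\end{document}
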